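# Capacity Region of Fading Multi-user Channels with Correlated Jamming and No Shared Key

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a Gaussian multiple access channel with a power-constrained jammer who knows all the codewords in advance. The users and the receiver share no secret key. The model allows any number of users and antennas, i.i.d. fading known at the receiver, and finite-rate channel state feedback that the jammer overhears. Without fading, this problem contains the open problem of sphere packing in high dimensions. We show that this obstacle arises only when the jammer can reproduce some user's channel exactly. In every other case we determine the capacity region at all powers. It is the max-min region of the mutual information game with Gaussian signalling and linear jamming. Deterministic codes achieve it, and outside it the error probability tends to one even with unlimited keys. The condition on the channel is also necessary for this conclusion. At block length $n$, fading of size much larger than $n^{-1/2}$ removes the sphere packing bound, while fading of size $O(n^{-1/2})$ does not. For the non-fading channel, we find the capacity region in an explicit range of powers.

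## 1 Introduction

A correlated jammer uses its knowledge of the transmitted signals to shape its interference. This attack has mostly been studied as a zero-sum game whose payoff is mutual information. In [1] the game is solved for one user in an AWGN channel, and in [2, 3] it is extended to fading MIMO channels. Shafiee and Ulukus [4] treat the sum mutual information of two users. They show that Gaussian signalling and linear jamming form a saddle point in several settings, and they turn to max-min strategies when the jammer also has channel state information (CSI).

The value of such a game need not be an achievable rate. For one user without fading, it is achievable with a secret key [5, 6]. Without a key, the capacity is known when the jammer does not see the codeword [7, 8], or sees it through enough noise [6]. A jammer who knows the codeword can push it toward a neighboring one, so the code must be a sphere packing [9]. The best rate of such packings is unknown, despite recent improvements of the upper bound of [10] (see [11]). For deterministic discrete multi-user channels with such a jammer, [12] determines the dimension of the capacity region and gives bounds on it. The closest exact result is due to Csiszár and Körner [13]. It treats one user, finite alphabets and no power constraints, and applies in particular when no two input letters can be confused.

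In this paper, we find the keyless capacity region of the multi-user fading channel when the jammer has complete information about the user signals. The only requirement is that the jammer cannot reproduce any user's channel exactly. Then the mutual information game gives the capacity region, however strong the jammer is. For example, take single antennas, no CSI at the transmitters, and real gains $(H_1,\dots,H_K)$ with a sign-symmetric law. The capacity region is

$$\sum_{k\in S}R_k\le \frac12 E\log\Big(1+\frac{\sum_{k\in S}H_k^2P_k}{\sigma^2+\gamma P_J}\Big)\quad\text{for all } S, \tag{1}$$

where $\sigma^2$ is the noise power and $\gamma P_J$ is the received jamming power. This turns the game values of [2] and [4, Section 4.1] into coding theorems. In contrast, without fading a jammer with more than half of a user's received power reduces that user's rate to zero.

We also show that the requirement is necessary, find how much fading is needed, and solve the non-fading problem in a range of powers. We do not solve the non-fading problem at all powers, since that would settle the sphere packing problem.

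Our codes first reduce the messages to a list of constant size. Each user then sends a short real-valued tag, which the receiver tests against its knowledge of the fading. Constant lists against an informed jammer appear in [14]. Resolving a list by a short hash is due to [15, 16], where the hash relies on randomness hidden from the adversary. Our tags are public, and are deterministic identification codes in the sense of [17]. Using the channel response to authenticate a sender is a known idea in wireless security [18].

Throughout, capacity means operational capacity and logarithms are natural. The letter $C$ denotes constants that do not depend on $n$.

## 2 System Model

There are $K$ users and one jammer. At time $i=1,\dots,n$ the receiver observes

$$Y_i=\sum_{k=1}^K H_{k,i}X_{k,i}+\Gamma_iJ_i+N_i, \tag{2}$$

where $X_{k,i}$ and $J_i$ are real vectors and $N_i$ is independent standard Gaussian noise. Complex channels are covered by their real representation.

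The states $\Theta_i=(T_i,H_{1,i},\dots,H_{K,i},\Gamma_i)$ are i.i.d. The channel matrices have finite second moments, and no $H_k$ is almost surely zero. The variable $T_i$ takes finitely many values $t$, with probabilities $\pi(t)>0$, and models the CSI feedback. The receiver knows $\Theta^n$, while the users and the jammer know $T^n$. A constant $T$ means that there is no feedback.

User $k$ has an independent uniform message $m_k$ with $\lceil e^{nR_k}\rceil$ values. Its codeword is a deterministic function of $m_k$ and $T^n$. The jammer knows the code, the messages and $T^n$, hence all the codewords. With $P_k,P_J>0$, the following constraints hold surely:

$$\sum_i|X_{k,i}|^2\le nP_k,\qquad \sum_i|J_i|^2\le nP_J. \tag{3}$$

The error probability is that of decoding the message tuple incorrectly, maximized over jammers. The capacity region $\mathcal C$ is the closure of the set of rates at which it can be made to vanish. In a *keyed code*, each user also shares an arbitrary random key with the receiver. The keys are independent, and the jammer sees the codewords but not the keys.

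We next define the game. Let $\mathcal Q$ be the compact set of covariance allocations $Q=(Q_k(t))$ with $E\operatorname{tr}Q_k(T)\le P_k$. For a nonempty set $S$ of users, put $R_S=\sum_{k\in S}R_k$, $H_S=[H_k]_{k\in S}$ and $Q_S=\operatorname{diag}(Q_k)_{k\in S}$. A linear jammer sends $J=A(T)X_S+W$, where $X_S$ stacks the signals in $S$ and $W\sim\mathcal N(0,\Sigma(T))$. Write $H_A=H_S+\Gamma A(T)$ and $\Omega=I+\Gamma\Sigma(T)\Gamma^\top$, and let

$$V_S(Q)=\inf\Big\{\tfrac12E\log\det\big(I+\Omega^{-1}H_AQ_SH_A^\top\big)\ :\ E\operatorname{tr}(AQ_SA^\top+\Sigma)\le P_J\Big\}. \tag{4}$$

This is the least value of $I(X_S;Y|X_{S^c},\Theta)$ that linear jamming can force on Gaussian inputs. The max-min region of the game is

$$\mathcal G=\bigcup_{Q\in\mathcal Q}\{R\ge0:\ R_S\le V_S(Q)\text{ for all }S\}. \tag{5}$$

We say that user $k$ *can be imitated* if there are matrices $A_k(t)$ such that

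$$H_k=\Gamma A_k(T)\quad\text{almost surely}. \tag{6}$$

This is a degenerate situation. For a non-fading jammer link, it fails whenever $H_k$ is not a function of $T$, and so for every continuous fading law. It also fails when the user reaches a direction at the receiver that the jammer cannot reach.

**Theorem 1.**

(a) *If no user can be imitated, then $\mathcal C=\mathcal G$ for all powers. This remains true if the users learn $T^n$ only causally and the jammer also learns all past states and outputs.*

(b) *In every channel, and at every rate tuple outside $\mathcal G$, the error probability of every sequence of codes tends to one. This includes keyed codes.*

(c) *If some user can be imitated, then for any user powers there is an interval of jammer powers on which $\mathcal C\ne\mathcal G$.*

Part (b) is proved in Section 3.1, and parts (a) and (c) in Section 5.

## 3 Mutual Information Games and List Decoding

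In this section we make no assumption about imitation. We first show that linear jamming defeats every code with rates outside $\mathcal G$. We then show that inside $\mathcal G$, Gaussian signalling leaves the receiver with a list of constant size.

### 3.1 Linear Jamming Against Arbitrary Codes

The codewords of different users need not be nearly orthogonal, and may have large peaks. The next lemma removes both effects at negligible cost. It plays the role of the wringing step of [19].

Fix a sequence $T^n$ whose frequencies are within $n^{-1/4}$ of $\pi$. Such sequences have total probability $1-o(1)$. Given $T^n$, the codewords are independent random matrices $X_k$ with $n$ rows and squared Frobenius norm at most $nP_k$.

**Lemma 1.** *There are sets $\mathcal Z_k$ of size $e^{o(n)}$ and functions $c_k=c_k(X_k)\in\mathcal Z_k$ with the following properties. The matrix $\tilde X_k=X_k-c_k$ has norm at most $\sqrt{nP_k}+1$, and its rows have norm at most $n^{3/8}+1$. If $\tilde x_i$ stacks the $i$th rows of all the $\tilde X_k$, then the matrices*

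$$\hat Q(t)=\frac1{n\pi(t)}\sum_{i:T_i=t}\tilde x_i\tilde x_i^\top$$

*are, with probability $1-o(1)$, within $o(1)$ of a block diagonal allocation in $\mathcal Q$. These estimates are uniform over codes.*

*Proof.* Let $\Pi_k$ project onto the eigenvectors of $E[X_kX_k^\top]$ with eigenvalue above $\sqrt n$. Its rank is at most $P_k\sqrt n$. Put $X_k'=(I-\Pi_k)X_k$, so that $E[X_k'X_k'^\top]\preceq\sqrt n\,I$. Write $X_k'=X_k^\circ+X_k''$, where $X_k''$ retains the rows of norm above $n^{3/8}$. There are at most $P_kn^{1/4}$ such rows.

The matrix $X_k-X_k^\circ$ has norm at most $2\sqrt{nP_k}$. It lies in one of at most $(n+1)^{P_kn^{1/4}}$ subspaces of dimension $O(\sqrt n)$. Its possible values therefore have a 1-net $\mathcal Z_k$ of size $e^{O(\sqrt n\log n)}$. Let $c_k$ be the nearest net point. Then $\|\tilde X_k-X_k^\circ\|\le1$, which gives the norm bounds.

It remains to show that the off-diagonal blocks of $\hat Q(t)$ vanish. Let $j\ne k$, and let $\Delta$ project onto the times with $T_i=t$. By independence,

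$$E\|X_j'^\top\Delta X_k'\|^2=\operatorname{tr}\big(\Delta E[X_j'X_j'^\top]\Delta E[X_k'X_k'^\top]\big)\le n^{3/2}P_k .$$

Replacing $X'$ by $X^\circ$ changes the product by at most $\sum_i(|x''_{j,i}||x'_{k,i}|+|x'_{j,i}||x''_{k,i}|)$. This has mean $O(n^{7/8})$, because $E|x'_{k,i}|\le n^{1/4}$ and $\sum_i|x''_{j,i}|\le P_jn^{5/8}$. Replacing $X^\circ$ by $\tilde X$ changes it by $O(\sqrt n)$. Markov's inequality completes the proof. ∎

*Proof of Theorem 1(b).* Let $R\notin\mathcal G$. For each $Q\in\mathcal Q$, there are a set $S$ and an attack $(A,\Sigma)$ whose rate in (4) is below $R_S$. After scaling the attack slightly, its power is strictly below $P_J$. Put $D=H_AQ_SH_A^\top$, and define two affine functions of $\hat Q$:

$$\begin{aligned}
p(\hat Q)&=E\operatorname{tr}(A\hat Q_SA^\top+\Sigma),\\
v(\hat Q)&=\tfrac12E\Big[\log\frac{\det(\Omega+D)}{\det\Omega}+\operatorname{tr}\big((\Omega+D)^{-1}(H_A\hat Q_SH_A^\top-D)\big)\Big].
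\end{aligned}$$

At $\hat Q=Q$ they equal the power and the rate of the attack. By compactness, finitely many open sets cover $\mathcal Q$, and there is a $\tau>0$, such that each set has an attack satisfying $p<P_J-\tau$ and $v<R_S-2\tau$ throughout it.

The jammer computes $\hat Q$, selects one of these sets containing it, and sends $J_i=A(T_i)\tilde x_{S,i}+W_i$. It stays silent if there is no such set or if (3) would be violated. Both events have probability $o(1)$, the second because the energy is $np(\hat Q)+o(n)$ in probability. We may therefore analyze the attack without this truncation.

Fix one of the finitely many attacks. Given the codewords and the states,

$$Y_i=b_i+H_{A,i}\tilde x_{S,i}+Z_i,\qquad Z_i\sim\mathcal N(0,\Omega_i),$$

where $b_i$ depends only on the states, the codewords outside $S$ and the centers $c_S=(c_k)_{k\in S}$. Let $q_{c_S}=\prod_i\mathcal N(b_i,\Omega_i+D_i)$. The log-likelihood ratio of the output law to $q_{c_S}$ is

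$$\frac12\sum_i\Big[\log\frac{\det(\Omega_i+D_i)}{\det\Omega_i}-Z_i^\top\Omega_i^{-1}Z_i+\big|(\Omega_i+D_i)^{-1/2}(H_{A,i}\tilde x_{S,i}+Z_i)\big|^2\Big]. \tag{7}$$

Given the codewords, its mean is $nv(\hat Q)+o(n)$, and it is within $o(n)$ of this mean in probability. Indeed, the terms without $\tilde x$ are i.i.d. and integrable for each $t$. The terms linear in $\tilde x$ have total variance $O(n)$. The terms quadratic in $\tilde x$ are weighted sums of integrable i.i.d. variables, with total weight $O(n)$ and largest weight $o(n)$, so they obey the weak law of large numbers.

Thus (7) is at most $n(R_S-\tau)$, except with probability $o(1)$. Condition on the keys, the states and the messages outside $S$. The decoding sets $\mathcal D_{m_S}$ are then disjoint. The probability of decoding correctly, with this attack selected and (7) at most $n(R_S-\tau)$, is bounded by

$$e^{-nR_S}\sum_{m_S}e^{n(R_S-\tau)}q_{c_S(m_S)}(\mathcal D_{m_S})\le e^{-n\tau}\prod_{k\in S}|\mathcal Z_k|\longrightarrow0 .$$

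Summing over the attacks completes the proof. ∎

### 3.2 Gaussian Signalling Against Arbitrary Jamming

Fix $Q\in\mathcal Q$, and write $Q_k(t)=F_k(t)F_k(t)^\top$ with $F_k(t)$ of full column rank. User $k$ will send $F_k(T)U_k$, with $U_k$ standard Gaussian. For a set $S$, let $U$ stack the $U_k$ with $k\in S$, and put $\tilde H=[H_kF_k(T)]_{k\in S}$. Define the score

$$s(u;z,M)=\tfrac12\log\det M-\tfrac12(u-z)^\top M(u-z)+\tfrac12|u|^2 . \tag{8}$$

It is the logarithm of the ratio of the $\mathcal N(z,M^{-1})$ density to the standard Gaussian density. Hence $Ee^{s(U;z,M)}=1$ for all $z$ and all $M\succ0$.

We first turn the game into an inequality that holds for every input letter and every jamming letter.

**Lemma 2.** *For every $\eta>0$ there are $\lambda>0$, quadratic polynomials $\varphi_t$, and bounded matrix functions $\Phi(\Theta)$ and $M(\Theta)\succeq I$, with $\Phi\tilde H$ and $\Phi\Gamma$ bounded, such that*

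$$E\big[s\big(u;\Phi(\tilde Hu+\Gamma j+N),M\big)\,\big|\,T=t\big]\ge\varphi_t(u)-\lambda|j|^2\quad\text{for all }u,j,t, \tag{9}$$

$$E\varphi_T(U)-\lambda P_J\ge V_S(Q)-\eta . \tag{10}$$

*Proof.* Write a linear attack as $J=AU+W$, and describe it by $(A,B)$ with $B=AA^\top+\Sigma$. These pairs form the closed convex set $\mathcal A=\{B\succeq AA^\top\}$. The attack has power $\operatorname{tr}B$, and its rate in state $\Theta$ is

$$f(A,B)=\tfrac12\log\det\big(I+(\tilde H+\Gamma A)^\top\Omega^{-1}(\tilde H+\Gamma A)\big),\qquad\Omega=I+\Gamma(B-AA^\top)\Gamma^\top .$$

For fixed $\Phi$, $M$ and $\Theta$, let $\ell_{\Phi,M}(A,B)$ be the mean of $s(U;\Phi(\tilde HU+\Gamma J+N),M)$. It depends only on second moments, and is affine in $(A,B)$. Moreover,

$$f=\max_{\Phi,M}\ell_{\Phi,M}.$$

The maximum is attained by the linear least squares estimator $\Phi$ of $U$ and the inverse $M\succeq I$ of its error covariance. This identity holds wherever $\Omega\succ0$, which includes a neighborhood of $\mathcal A$. Therefore $f$ is convex on $\mathcal A$, and the maximizing $\ell_{\Phi,M}$ is its tangent plane.

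Let $1_b$ indicate that all the channel matrices have norm at most $b$. For $\lambda>0$ and $b\le\infty$, put

$$g_t^b(\lambda)=\min_{(A,B)\in\mathcal A}\big\{E[f1_b\,|\,T=t]+\lambda\operatorname{tr}B\big\}.$$

Since $f\ge0$ and $\|A\|^2\le\operatorname{tr}B$, minimizers exist and lie in a compact set independent of $b$. Monotone convergence then gives $g_t^b\uparrow g_t^\infty$. The convex program (4) is strictly feasible, so Lagrange duality gives

$$V_S(Q)=\sup_{\lambda>0}\{Eg_T^\infty(\lambda)-\lambda P_J\}.$$

Choose $\lambda_0>0$ and $b<\infty$ with $Eg_T^b(\lambda_0)-\lambda_0P_J\ge V_S(Q)-\eta/2$.

When $1_b=1$, take for $(\Phi,M)$ the maximizers at the minimizing pair for $T$. Otherwise take $(\Phi,M)=(0,I)$, which makes the score zero. The boundedness claims follow. Let $\psi_t(u,j)$ be the left side of (9) plus $\lambda_0|j|^2$. The first order optimality condition at the minimizer says that

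$$E\psi_t(U,AU+W)\ge g_t^b(\lambda_0)\quad\text{for every linear attack}. \tag{11}$$

The function $\psi_t$ is a constant plus a quadratic form in $(u,j)$. Letting the covariance of $W$ grow in (11) shows that its part in $j$ is positive semidefinite. Put $\eta'=\eta/(2P_J)$ and

$$\varphi_t(u)=\min_j\{\psi_t(u,j)+\eta'|j|^2\}.$$

The minimizing $j$ is linear in $u$. Hence $\varphi_t$ is quadratic, and (11) gives $E\varphi_t(U)\ge g_t^b(\lambda_0)$. Both claims follow with $\lambda=\lambda_0+\eta'$. ∎

We now construct the code, multiplexing over the feedback values as in [20]. Fix a small $\delta>0$. For each $t$, every codeword has a sub-block of $\lfloor(1-2\delta)n\pi(t)\rfloor$ independent standard Gaussian letters $u$. During the first $\lfloor(1-\delta)n\rfloor$ channel uses, whenever $T_i=t$, user $k$ sends $F_k(t)u$ for the next letter of this sub-block, if one remains. With probability $1-o(1)$ all the letters are sent. A codeword whose energy would exceed $(1-\delta)nP_k$ is replaced by silence.

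**Proposition 1.** *Suppose that $R_S<V_S(Q)$ for every $S$. For every sufficiently small $\delta$, there are a constant $L$ and a list decoder such that the following holds with probability $1-o(1)$ over the code. The list never has more than $L$ tuples, and it contains the transmitted tuple with probability $1-o(1)$. This is uniform over jammers, including those that learn all past states and outputs.*

*Proof.* Choose $\tau>0$ with $R_S+5\tau<V_S(Q)$ for all $S$, and apply Lemma 2 to each $S$ with $\eta=\tau$. Take $\delta$ so small that $2\delta|E\varphi_T(U)|\le\tau$ for each $S$. Let $s^+=\max\{s,-\log n\}$. Sums below run over the times at which letters are sent.

For a candidate tuple and a set $S$, put

$$z_i=\Phi(\Theta_i)\Big(Y_i-\sum_{k\notin S}H_{k,i}F_k(T_i)u_{k,i}\Big),\qquad M_i=M(\Theta_i).$$

The decoder lists the tuple if $\sum_i|u_{k,i}|^2\le Cn$ for all $k$ and, for all $S$,

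$$\sum_i|z_i|^2\le Cn,\qquad\sum_is^+(u_{S,i};z_i,M_i)\ge n(R_S+2\tau). \tag{12}$$

First, we show that the transmitted tuple is listed. Call a tuple typical if its stacked letters satisfy $\sum_i|u_i|^4\le Cn$ and have empirical second moment within $n^{-1/4}$ of $I$ in each sub-block. With probability $1-o(1)$ over the code, all but an $o(1)$ fraction of tuples are typical. Their codewords meet the energy limit.

For a typical transmitted tuple, $|z_i|^2\le C(|u_i|^2+|J_i|^2+|N_i|^2)$. This gives the first condition in (12) with high probability, for a suitable constant. Condition now on the messages, $T^n$, the jammer's randomness and the past. Then $J_i$ is fixed, so (9) applies. By (3) and (10), the conditional means of the scores add up to at least

$$\sum_i\varphi_{T_i}(u_{S,i})-\lambda nP_J\ge n(R_S+3\tau)-o(n).$$

Also $|s^+|\le\log n+C+|u_i|^2/2$. The martingale formed by the centered scores therefore has variance $O(n\log^2n)$. Chebyshev's inequality gives the second condition in (12).

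Next, we bound the list size. Fix $S$, and consider all sequences $(z_i,M_i)$ with $\sum_i|z_i|^2\le Cn$ and $I\preceq M_i\preceq CI$. Approximate $(z_i)$ to within $\epsilon\sqrt n$ and each $M_i$ to within $\epsilon$. This gives a net of size $e^{O(n)}$. By (8) and the Cauchy–Schwarz inequality, for a small constant $\epsilon$ the approximation changes the total score by at most $n\tau$ whenever $\sum_i|u_{S,i}|^2\le KCn$.

At a fixed net point, $Ee^{s^+}\le1+1/n$ for each letter. A given tuple $m_S$ therefore scores at least $n(R_S+\tau)$ with probability at most $e^{1-n(R_S+\tau)}$. Tuples that differ in every coordinate of $S$ have independent codewords. So the probability that $l$ tuples, pairwise different in every coordinate of $S$, all reach this score at some common net point is at most

$$e^{O(n)}\big(2^Ke^{1-n\tau}\big)^l .$$

This tends to zero for a large constant $l\ge2$. Take a code for which the event fails for every $S$.

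The sunflower lemma [21] states that among more than $K!(l-1)^K$ sets of size $K$, there are $l$ whose pairwise intersections all coincide. Apply it to the sets $\{(k,m_k):1\le k\le K\}$. A list longer than $L=K!(l-1)^K$ would contain $l$ tuples that agree outside some nonempty $S$ and differ pairwise in every coordinate of $S$. They would all pass (12) with the same $(z_i,M_i)$, which is a contradiction. ∎

In the achievability proofs below, users of rate zero stay silent. After reducing the other rates slightly, we may assume that all the rate inequalities are strict.

## 4 Jamming in Non-fading Multi-user AWGN Channels

Here we consider the scalar channel of [4, Section 3.1],

$$Y=\sum_k\sqrt{h_k}X_k+\sqrt\gamma J+N,$$

with noise variance $\sigma^2>0$. Every user can be imitated. The jammer knows the codewords but does not observe the output. We absorb the gains into the signals, and write $p_k=h_kP_k$, $p_S=\sum_{k\in S}p_k$ and $\Lambda=\gamma P_J$.

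Full power is optimal in (5), since an attack that is feasible at full power remains feasible at lower power and then yields a lower rate. As in [4], the best linear jammer scales all users in $S$ by the same factor. This gives $V_S=V(p_S)$, where

$$V(p)=\begin{cases}0,&p\le\Lambda,\\[2pt]
\frac12\log\Big(1+\frac{(\sqrt p-\sqrt\Lambda)^2}{\sigma^2}\Big),&\Lambda<p\le(\Lambda+\sigma^2)^2/\Lambda,\\[2pt]
\frac12\log\frac p{\Lambda+\sigma^2},&p>(\Lambda+\sigma^2)^2/\Lambda.\end{cases} \tag{13}$$

Consider the largest number of points in the $n$-dimensional ball of radius $\sqrt{n(p+\eta)}$ with mutual distances above $2\sqrt{n\Lambda}$. Let $\beta(p)$ be its upper exponential growth rate, in the limit $\eta\downarrow0$. The Plotkin bound gives $\beta(p)=0$ for $p<2\Lambda$. The Gilbert–Varshamov bound [9] gives $\beta\ge\beta_0$, where $\beta_0(p)=0$ for $p\le2\Lambda$ and

$$\beta_0(p)=\frac12\log\frac{p^2}{4\Lambda(p-\Lambda)}\quad\text{for }p>2\Lambda .$$

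**Theorem 2.** *In the non-fading channel, $\mathcal C$ contains every $R\ge0$ with*

$$R_S\le\min\{V(p_S),\beta_0(p_S)\}\quad\text{for all }S,$$

*and every $R\in\mathcal C$ satisfies $R_S\le\min\{V(p_S),\beta(p_S)\}$ for all $S$. In particular, $\mathcal C=\mathcal G$ whenever $\sigma^2\ge3\Lambda$ and $p_k\ge4\Lambda$ for every $k$.*

*Proof.* We begin with the outer bound. The bound by $V$ is Theorem 1(b). If the error probability vanishes, all but an $o(1)$ fraction of tuples have error probability below $1/2$ against every jamming sequence. The codeword sums of two such tuples are more than $2\sqrt{n\Lambda}$ apart, since otherwise the jammer could move both to their midpoint.

By Lemma 1, all but an $o(1)$ fraction of tuples also satisfy $\|\sum_{k\in S}\tilde X_k\|^2\le n(p_S+o(1))$. Fixing the messages outside $S$ and the centers $c_S$ suitably leaves $e^{nR_S-o(n)}$ tuples with both properties. Their sums form a packing in a ball of squared radius $n(p_S+o(1))$. Hence $R_S\le\beta(p_S)$.

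For the inner bound, the receiver splits the noise, a device also used in statistics [22]. It draws white standard Gaussian noise $W'$ and forms

$$Y'=Y+aW',\qquad Y''=Y-(\sigma^2/a)W' .$$

The noises in $Y'$ and $Y''$ are uncorrelated, hence independent. Since $V$ is continuous in $\sigma^2$, for small $a$ we can apply Proposition 1 to $Y'$. Let $n'=\lfloor(1-2\delta)n\rfloor$ be the length of that code.

Let $x_S(m)$ be the sum of the codewords in $S$, and $x(m)$ the sum of all the codewords. Call $m$ regular if $|x_S(m)|^2\in(1\pm\eta)n'p_S$ for all $S$. Suppose that regular tuples $m$ and $m'$ differ exactly in $S$, and that

$$|x(m)-x(m')|<2(1+\eta)\sqrt{n\Lambda}. \tag{14}$$

Then the cosine of the angle between $x_S(m)$ and $x_S(m')$ is at least $1-2(1+\eta)^2n\Lambda/((1-\eta)n'p_S)$. These two vectors have independent uniform directions, and a cap of angle $\theta<\pi/2$ has measure at most $(\sin\theta)^{n'-1}$. As $\delta,\eta\to0$, the resulting exponent tends to $\beta_0(p_S)>R_S$. By the union bound, we can choose the code so that all but an $o(1)$ fraction of tuples are regular and satisfy (14) with no other regular tuple.

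Among the regular tuples in the list obtained from $Y'$, the receiver selects the one whose sum is closest to $Y''$. Let $m$ be the transmitted tuple, of the kind just described. Let $m'$ be a competitor, and put $d=x(m')-x(m)$. Then $2\langle J,d\rangle\le|d|^2/(1+\eta)$. So $m'$ can win only if the noise of $Y''$ in direction $d$ is at least $\eta\sqrt{n\Lambda}$. The list is independent of that noise and has at most $L$ members, so the error probability vanishes. Taking the majority decision over $W'$ makes the decoder deterministic and at most doubles the error probability.

For the last claim, it suffices to check that $V(p)\le\beta_0(p)$ for $\Lambda=1$, $\sigma^2=3$ and $p\ge4$. For $p\ge16$ this reads $p/4\le p^2/(4(p-1))$. For $u=\sqrt p\in[2,4]$ it reduces to $(u-2)(u^3-6u^2+8)\le0$, which holds. ∎

The two bounds of Theorem 2 coincide at all powers if the Gilbert–Varshamov exponent is optimal. The dependence on $\beta$ cannot be avoided. As $\sigma^2\to0$, a packing with slightly larger distance also corrects the noise, so the single-user capacity tends to $\beta(p)$ at every continuity point of $\beta$.

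## 5 Jamming in Fading Multi-user AWGN Channels

We now return to the general channel (2). We first complete the proof of Theorem 1. We then evaluate the region when there is no feedback, and find how much fading is needed.

### 5.1 Jamming When No User Can Be Imitated

The idea is to extract an observation of each user that the jammer can make noisy but cannot bias. A short tag sent through this observation identifies the correct member of the list.

*Proof of Theorem 1(a).* By part (b), only achievability remains. Since (6) fails for user $k$, there are a value $t_k$ and a unit vector $v_k$ with the following property. Conditioned on $T=t_k$, the random vector $H_kv_k$ is not in the subspace $\{\Gamma a: a\text{ a constant vector}\}$ of $L^1$. This subspace is finite dimensional, hence closed. By the Hahn–Banach theorem, there is a bounded vector function $g_k(\Theta)$ with

$$E[g_k^\top\Gamma\,|\,T=t_k]=0,\qquad E[g_k^\top H_kv_k\,|\,T=t_k]=1. \tag{15}$$

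The users first send the code of Proposition 1. The last $\lfloor\delta n\rfloor$ channel uses are divided into $K$ nearly equal intervals, one for each user. User $k$ transmits at the first $\nu=\lfloor\delta n\pi(t_k)/(2K)\rfloor$ times in its interval at which $T_i=t_k$. There are enough such times with probability $1-o(1)$.

Assign to each message a tag $w(m_k)\in[-1,1]^\nu$, so that distinct tags are at least $\rho\sqrt\nu$ apart. By comparing volumes, a maximal set with this separation has at least $(2/(\rho\sqrt{2\pi e}))^\nu$ points. A sufficiently small constant $\rho>0$ therefore provides a tag for every message.

At its tag times, user $k$ sends $\sqrt{P_k}\,w_i(m_k)v_k$ while the other users are silent. Its total energy is at most $nP_k$. The receiver computes

$$g_k(\Theta_i)^\top Y_i/\sqrt{P_k}=w_i(m_k)+\zeta_i .$$

Condition on the messages, $T^n$, the jammer's randomness and the past. Since $J_i$ is then fixed, (15) gives

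$$E[\zeta_i\,|\,\text{past}]=0,\qquad E[\zeta_i^2\,|\,\text{past}]\le C(1+|J_i|^2). \tag{16}$$

The list supplies at most $L$ candidates for $m_k$, all determined before the tags are sent. The receiver selects the candidate whose tag is closest to its observation.

For a wrong candidate $m_k'$, put $d=w(m_k')-w(m_k)$. It can win only if $2\sum_id_i\zeta_i\ge|d|^2\ge\rho^2\nu$. The sum is a martingale with $|d_i|\le2$. By (3) and (16), its variance is $O(n)$, however the jammer concentrates its energy. By Chebyshev's inequality, the candidate wins with probability $O(n)/(\rho^2\nu)^2=O(1/n)$.

A union bound over the $K$ users and the $L$ candidates shows that the error probability vanishes. The encoders used only past and present values of $T$, and the jammer was allowed to know the entire past. ∎

In [4, Section 4.3], the power allocation game with CSI is found not to have an equilibrium in general. Theorem 1 does not need one. With finite-rate feedback of continuous fading, the capacity region is given by the max-min order of play in (5).

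### 5.2 Jamming When a User Can Be Imitated

*Proof of Theorem 1(c).* Suppose that (6) holds for user $k$. Choose the columns of $A_k(t)$ orthogonal to the space of vectors $a$ with $\Gamma a=0$ almost surely given $T=t$. Let $\kappa>0$ be the largest squared singular value among the $A_k(t)$. We show that $\mathcal C\ne\mathcal G$ whenever

$$\kappa P_k/2<P_J<\kappa P_k .$$

First, user $k$ has no positive achievable rate. The jammer draws an independent message $m_k'$ and puts $d=X_k(m_k')-X_k(m_k)$. It sends $J_i=A_k(T_i)d_i/2$ if $\|d\|^2\le4nP_J/\kappa$, and is silent otherwise. Since $E\|d\|^2\le2nP_k$, it attacks with probability at least $1-\kappa P_k/(2P_J)>0$. When it attacks, the output law is unchanged if $m_k$ and $m_k'$ are exchanged. At any positive rate, the error probability is therefore at least $\frac12(1-\kappa P_k/(2P_J))-o(1)$.

Next, $\mathcal G$ contains a point with $R_k>0$. Choose $t$ and a unit vector $v$ with $|A_k(t)v|^2=\kappa$. Set $Q_k(t)=P_kvv^\top/\pi(t)$, and set all other covariances to zero. The infimum in (4) is attained, by the compactness used in Lemma 2. It can be zero only if $\Gamma(A_k(t)+A(t))v=0$ almost surely given $T=t$. This forces $|A(t)v|^2\ge\kappa$, which costs at least $\kappa P_k>P_J$. Hence $V_S(Q)>0$ for every $S$ containing $k$. ∎

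### 5.3 No CSI at the Transmitters

Assume single antennas, no feedback, noise variance $\sigma^2$, and a non-fading jammer link $\Gamma=\sqrt\gamma$. A user can be imitated only if its gain is constant. Full power is again optimal, so Theorem 1 gives the following.

**Corollary 1.** *If no $H_k$ is constant, the capacity region is the set of $R\ge0$ such that, for all $S$,*

$$R_S\le\min_{\rho}\ \frac12E\log\left(1+\frac{\sum_{k\in S}(H_k+\sqrt\gamma\rho_k)^2P_k}{\sigma^2+\gamma\big(P_J-\sum_{k\in S}\rho_k^2P_k\big)}\right), \tag{17}$$

*where the minimum is subject to $\sum_{k\in S}\rho_k^2P_k\le P_J$.*

Suppose also that $(H_1,\dots,H_K)$ and its negative have the same law. Then the function $Ef(A,B)$ in the proof of Lemma 2 is even in $A$. It is also convex, so $A=0$ is optimal and (17) becomes (1). In this case the converse needs only a jammer who sends Gaussian noise, which requires no observation of the users. Thus (1) is the keyless capacity region for *every* eavesdropping channel of the jammer, from no information to complete information.

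### 5.4 Jamming with Vanishing Fading

Return to the channel of Section 4, but multiply the signal of user $k$ at time $i$ by $1+\epsilon_n\xi_{k,i}$. The $\xi_{k,i}$ are independent standard Gaussian variables known only to the receiver, and $\epsilon_n\to0$.

**Theorem 3.** *If $n\epsilon_n^2\to\infty$, then rates arbitrarily close to any $R$ with $R_S\le V(p_S)$ for all $S$ are achievable without a key. If $n\epsilon_n^2$ is bounded, then every achievable $R$ satisfies $R_S\le\beta(p_S)$ for all $S$.*

*Proof.* Suppose that $n\epsilon_n^2\to\infty$. The fading adds to the output a term that is independent of the noise and has energy $o(n)$ with high probability. Treat it as part of the jamming signal, and apply Proposition 1 to the non-fading channel with a slightly larger $\Lambda$.

Send the tags as in Section 5.1, and let the receiver compute $\xi_{k,i}Y_i/(\epsilon_n\sqrt{p_k})$. This statistic has mean $w_i(m_k)$, and (16) holds with $C/\epsilon_n^2$ in place of $C$. A wrong candidate therefore wins with probability $O(1/(n\epsilon_n^2))\to0$.

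Now suppose that $n\epsilon_n^2$ is bounded. Take two tuples whose codeword sums are within $2\sqrt{n\Lambda}$, and let the jammer move both sums to their midpoint. The relative entropy between the two laws of the fading and the output is

$$\frac{\epsilon_n^2}{2\sigma^2}\sum_k\|X_k(m_k)-X_k(m_k')\|^2\le C .$$

By the Bretagnolle–Huber inequality [23, Lemma 2.6], the two error probabilities add up to at least $e^{-C}/2$. The tuples with worst-case error probability below $e^{-C}/4$ therefore have sums more than $2\sqrt{n\Lambda}$ apart. The outer bound argument of Theorem 2 now applies. ∎

For example, take one user with $\Lambda<p<2\Lambda$. No positive rate is achievable if the jammer knows the gain to within $O(n^{-1/2})$. Every rate below $V(p)>0$ is achievable if its uncertainty is of larger order.

## 6 Summary and Conclusion

We determined the keyless capacity region of the Gaussian multiple access channel with a jammer who knows all the codewords, whenever the jammer cannot reproduce a user's channel exactly. The region is the max-min region of the mutual information game. It is achieved by deterministic codes, is not enlarged by secret keys between the users and the receiver, and has a strong converse. If some user's channel can be reproduced, the game overstates the capacity region for an interval of jammer powers.

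In the non-fading scalar channel, we found the region in an explicit range of powers, and gave bounds that differ only through the unknown sphere packing exponent. Fading of size much larger than $n^{-1/2}$ removes this dependence. The keyless region for a jammer with noisy eavesdropping information remains open in general when the fading is not symmetric.
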